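\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\LL{\mathcal{L}}
\def\TT{\mathcal{T}}
\def\e{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We compare the torsion functions of two fractional Laplacians of different orders, one of which may be the Laplacian.

We prove a pointwise inequality between them, with the best constant, on every open set and in every dimension.

We also prove that balls minimize the torsional rigidity of the lower order when that of the higher order is prescribed.
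\end{abstract}

\title[Torsion problems of different orders]{A sharp comparison between \\ torsion problems of different orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

This paper is about the dependence of the torsion problem on the order of the operator, and about the isoperimetric inequalities that relate two different orders.

The question has a simple probabilistic meaning. The torsion function of an open set is the mean time that a random particle needs to leave it. The particle is a Brownian motion for the Laplacian, and a L\'evy flight for a fractional Laplacian. One would like to know how long a L\'evy flight is bound to stay in a set, given how long Brownian motion stays there, and which sets are the worst.

The technical obstacle in problems of this kind is that symmetrization moves the two competing quantities in the same direction. For two fractional perimeters, the problem was studied in~\cite{DNRV}. Balls are conjectured to be optimal, and their local optimality is proved in~\cite{ACMM}. The case in which one of the two is the classical perimeter, a question of Maz'ya, was recently settled in all dimensions in~\cite{FILYYYZ}. Conjectures of the same type for capacities are formulated in~\cite{PS, CL}. Here we solve the corresponding problem for torsion. To our knowledge, neither the best constant nor the optimal sets were known for general domains.

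Let $n\geq1$ and $s\in(0,1]$, and let $\Omega\subseteq\R^n$ be a nonempty open set. We denote by $u_{s,\Omega}$ the \emph{torsion function} of order $s$, which solves
\begin{equation}\label{eq:torsion}
\begin{cases}
(-\Delta)^s u=1 & \text{in $\Omega$},\\
u=0 & \text{in $\R^n\setminus\Omega$}.
\end{cases}
\end{equation}
The precise definition is in Section~\ref{sec:setting}; the value $+\infty$ is allowed when $\Omega$ is unbounded. The \emph{torsional rigidity} of order $s$ is
$$\TT_s(\Omega):=\int_\Omega u_{s,\Omega}\,dx.$$
For the ball $B_R$ of radius $R$ centered at the origin, a formula of Getoor~\cite{Getoor} gives
\begin{equation}\label{eq:getoor}
\kappa_s\,u_{s,B_R}(x)=(R^2-|x|^2)_+^s,\qquad
\kappa_s:=\frac{4^s\,\Gamma(1+s)\,\Gamma(\frac n2+s)}{\Gamma(\frac n2)}.
\end{equation}
Thus, on a ball, the function $(\kappa_s u_{s,\Omega})^{1/s}$ does not depend on $s$. Our first result is that on every open set it is monotone in $s$.

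\begin{theorem}\label{thm:pointwise}
Let $0<s<t\leq1$ and let $\Omega\subseteq\R^n$ be an open set. Then
\begin{equation}\label{eq:pointwise}
\big(\kappa_t\,u_{t,\Omega}\big)^{1/t}\leq\big(\kappa_s\,u_{s,\Omega}\big)^{1/s}\qquad\text{in $\Omega$}.
\end{equation}
Equality holds for balls. If $\Omega$ is bounded and does not coincide with a ball up to a null set, the inequality is strict at every point of $\Omega$.
\end{theorem}

For instance, $u_{1/2,\Omega}\geq\frac4\pi\sqrt{u_{1,\Omega}}$ on every planar open set, and $\frac4\pi$ cannot be replaced by a larger constant.

One may next ask for the sharp relation between the torsional rigidities. Since
$$\TT_s(B_R)=R^{n+2s}\,\TT_s(B_1),\qquad
\TT_s(B_1)=\frac{\pi^{n/2}\,\Gamma(\frac n2)}{4^s\,\Gamma(\frac n2+s)\,\Gamma(\frac n2+s+1)},$$
the exponents are dictated by scaling, and the issue is the constant.

\begin{theorem}\label{thm:rigidity}
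Let $0<s<t\leq1$ and let $\Omega\subseteq\R^n$ be an open set. Then
\begin{equation}\label{eq:rigidity}
\bigg(\frac{\TT_t(\Omega)}{\TT_t(B_1)}\bigg)^{\frac1{n+2t}}
\leq\bigg(\frac{\TT_s(\Omega)}{\TT_s(B_1)}\bigg)^{\frac1{n+2s}}
\leq\bigg(\frac{|\Omega|}{|B_1|}\bigg)^{\frac1n}.
\end{equation}
Equality holds for balls. If $\Omega$ is bounded and does not coincide with a ball up to a null set, both inequalities are strict.
\end{theorem}

The second inequality in~\eqref{eq:rigidity} is the known fractional Saint-Venant inequality (see~\cite{GNR} and the references therein), which we recover without symmetrization. The new statement is the first one. For $t=1$, it inserts a monotone family of bounds between the two sides of the classical Saint-Venant inequality~\cite{Polya}.

Let us recall what the existing methods give. The usual way to compare two orders is to compare $(-\Delta)^s$ with the spectral power of the Dirichlet realization of $(-\Delta)^t$. This leads to the eigenvalue inequalities in~\cite{ChenSong, SV} and to the operator inequalities in~\cite{MN}. For $t=1$ it yields
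$$u_{s,\Omega}(x)\geq\frac{\E_x[\tau^s]}{\Gamma(1+s)},$$
where $\tau$ is the Brownian exit time from $\Omega$. This bound discards the paths that leave $\Omega$ and come back, so it is not sharp even on a ball. Moreover, $\E_x[\tau^s]\leq u_{1,\Omega}(x)^s$, so Jensen's inequality does not turn it into an estimate of the form~\eqref{eq:pointwise}. In a different direction, in~\cite{JSW} the solution of the fractional Poisson problem is differentiated with respect to $s$, and is shown to be monotone in $s$ under suitable assumptions on the domain and on the data. Theorem~\ref{thm:pointwise} needs no assumption on the domain.

We deduce Theorem~\ref{thm:pointwise} from the following differential inequality.

\begin{theorem}\label{thm:subsolution}
Let $0<s<t\leq1$ and let $\Omega\subset\R^n$ be a bounded open set. Then
$$(-\Delta)^s\Big[\big(\kappa_t\,u_{t,\Omega}\big)^{s/t}\Big]\leq\kappa_s\qquad\text{in $\Omega$}.$$
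If $\Omega$ does not coincide with a ball up to a null set, the inequality is strict at every point of $\Omega$.
\end{theorem}

Notice that the power $s/t$ is concave. The C\'ordoba--C\'ordoba inequality~\cite{CC} therefore bounds the left-hand side from below, whereas we need a bound from above.

The strategy is as follows. We lift the torsion function of order $t$ to the upper half-space by the extension of Caffarelli and Silvestre~\cite{CS}. For a ball, the lift is an explicit function $F_t$ of the confocal ellipsoidal coordinate $\lambda$ of classical potential theory (see~\cite{Kellogg}), and $\lambda$ is the same for all orders. For a general set, we \emph{define} $\lambda$ by writing the lift as $F_t(\lambda)$, and we prove the gradient estimate
$$y\,|\nabla\lambda|^2\leq2\lambda\,\partial_y\lambda.$$
This is exactly the condition under which $F_s(\lambda)$ is a subsolution of the extension problem of order $s<t$. The limits $y\to0^+$ and $y\to\infty$ then give the pointwise and the integral inequalities.

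The device of reading a solution through a model profile, and then bounding the gradient of the new unknown, is borrowed from Modica~\cite{Modica} and from Bakry and Ledoux~\cite{BL}. Our proof of the bound uses harmonic measures of a pencil of balls, and requires no regularity of $\partial\Omega$.

We do not address the analogue of Theorem~\ref{thm:rigidity} for the first eigenvalue, nor the conjecture on two fractional perimeters.

\subsection{Plan of the paper}
In Section~\ref{sec:setting} we fix the notation, list the known facts that we use, and compute the extension for a ball. Section~\ref{sec:gradient} is devoted to the gradient estimate. In Section~\ref{sec:comparison} we pass from one order to another and prove Theorems~\ref{thm:pointwise}, \ref{thm:rigidity} and~\ref{thm:subsolution}.

\section{The functional setting}\label{sec:setting}

Throughout this section, $s\in(0,1]$. The operator $(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$. If $s<1$ and $f$ is bounded, measurable and of class $C^2$ near $x$, then
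\begin{equation}\label{eq:fraclap}
(-\Delta)^sf(x)=\frac{C_s}{2}\int_{\R^n}\frac{2f(x)-f(x+\zeta)-f(x-\zeta)}{|\zeta|^{n+2s}}\,d\zeta,
\quad C_s:=\frac{4^s\,s\,\Gamma(\frac n2+s)}{\pi^{n/2}\,\Gamma(1-s)}.
\end{equation}
Let $X$ be the L\'evy process generated by $-(-\Delta)^s$, and let
$$\tau_\Omega:=\inf\{r\geq0:\,X_r\notin\Omega\}.$$
We define
$$u_{s,\Omega}(x):=\E_x[\tau_\Omega]\qquad\text{and}\qquad f_{s,\Omega}:=\kappa_s\,u_{s,\Omega}.$$
These are Borel functions which vanish on $\R^n\setminus\Omega$. When $\Omega$ is bounded, $u_{s,\Omega}$ is the usual weak solution of~\eqref{eq:torsion} in the closure of $C_0^\infty(\Omega)$ in $H^s(\R^n)$.

All balls are open. If $B$ has center $c$ and radius $R$, we set
$$\phi_B(\zeta):=R^2-|\zeta-c|^2,$$
so that $f_{s,B}=(\phi_B)_+^s$ by~\eqref{eq:getoor}. We denote by $\omega_B^z$ the law of $X_{\tau_B}$ for the process started at $z$. In particular, $\omega_B^z=\delta_z$ if $z\notin B$.

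\begin{remark}[Known properties]\label{rem:known}
We use the following standard facts, for which we refer to~\cite{BGR, BBKRSV, RS}.
\begin{enumerate}
\item The function $f_{s,\Omega}$ is monotone with respect to $\Omega$. If $\Omega=\bigcup_k\Omega_k$, with $\Omega_k$ bounded and $\overline{\Omega_k}\subset\Omega_{k+1}$, then $f_{s,\Omega_k}\uparrow f_{s,\Omega}$ pointwise.

\item If $\Omega$ is bounded, then $f_{s,\Omega}$ is bounded. It is positive and smooth in $\Omega$, and $(-\Delta)^sf_{s,\Omega}=\kappa_s$ there. If $\Omega$ is also smooth, then $f_{s,\Omega}\in C(\R^n)$.

\item Let $D$ be a ball of radius $R$ and let $z\in D$. If $s<1$, then
\begin{equation}\label{eq:riesz}
d\omega_D^z(\zeta)=a_s\bigg(\frac{\phi_D(z)}{-\phi_D(\zeta)}\bigg)^{s}\frac{d\zeta}{|\zeta-z|^n}
\qquad\text{on $\R^n\setminus\overline D$},
\end{equation}
where $a_s>0$ depends only on $n$ and $s$. If $s=1$, then
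\begin{equation}\label{eq:poisson}
d\omega_D^z(\zeta)=\frac{\phi_D(z)}{|\partial B_1|\,R}\,\frac{d\mathcal H^{n-1}(\zeta)}{|\zeta-z|^n}
\qquad\text{on $\partial D$}.
\end{equation}

\item By the strong Markov property, for balls $D\subseteq D'$ we have
\begin{equation}\label{eq:tower}
\omega_{D'}^z=\int\omega_{D'}^\zeta\,d\omega_D^z(\zeta).
\end{equation}
For the same reason, for every ball $D$ and every $z\in\R^n$,
\begin{equation}\label{eq:meanvalue}
f_{s,\Omega}(z)\leq f_{s,D}(z)+\int f_{s,\Omega}\,d\omega_D^z,
\qquad\text{with equality if $D\subseteq\Omega$}.
\end{equation}
Indeed, $\tau_\Omega$ is at most the first time from $\tau_D$ onwards at which $X$ is outside $\Omega$, and the two times agree if $D\subseteq\Omega$.
\end{enumerate}
\end{remark}

We now introduce the extension. Points of $\R^{n+1}_+$ are written $(x,y)$, with $x\in\R^n$ and $y>0$. The symbols $\nabla$ and $\Delta$ refer to all the $n+1$ variables when they act on functions of $(x,y)$. We set
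$$\LL_s:=\Delta+\frac{1+2s}{y}\,\partial_y.$$
For a bounded measurable function $f$ with compact support, we define
$$W_s[f](x,y):=p_s\int_{\R^n}\frac{f(\zeta)\,d\zeta}{(|x-\zeta|^2+y^2)^{\frac n2+s}},
\qquad p_s:=\frac{\Gamma(\frac n2+s)}{\pi^{n/2}\,\Gamma(s)}.$$
When $s<1$, the function $y^{2s}W_s[f]$ is the extension of~\cite{CS}.

\begin{remark}[Properties of $W_s$]\label{rem:W}
The following facts are read off the definition.
\begin{enumerate}
\item We have $\LL_sW_s[f]=0$, and $W_s[f]\to0$ as $|x|+y\to\infty$. Moreover,
\begin{equation}\label{eq:Winfty}
\lim_{y\to\infty}y^{n+2s}\,W_s[f](0,y)=p_s\int_{\R^n}f\,d\zeta.
\end{equation}

\item The function $y^{2s}W_s[f](\cdot,y)$ is the convolution of $f$ with a radially decreasing approximate identity. Hence it is bounded by $\|f\|_{L^\infty(\R^n)}$, and it tends to $f$ a.e.\ as $y\to0^+$.

\item If $f$ is of class $C^2$ near $x$, then, as $y\to0^+$,
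\begin{equation}\label{eq:Wlog}
\begin{split}
W_s[f](x,y)-\frac{f(x)}{y^{2s}}
&=-\frac{p_s}{2}\int_{\R^n}\frac{2f(x)-f(x+\zeta)-f(x-\zeta)}{(|\zeta|^2+y^2)^{\frac n2+s}}\,d\zeta\\
&=O(|\log y|).
\end{split}
\end{equation}
If in addition $s<1$, then~\eqref{eq:fraclap} and dominated convergence give
\begin{equation}\label{eq:Wzero}
\lim_{y\to0^+}\bigg(W_s[f](x,y)-\frac{f(x)}{y^{2s}}\bigg)=-\frac{b_s}{\kappa_s}\,(-\Delta)^sf(x),
\end{equation}
where
$$b_s:=\frac{\kappa_s\,p_s}{C_s}=\frac{\Gamma(1-s)\,\Gamma(\frac n2+s)}{\Gamma(\frac n2)}.$$
\end{enumerate}
\end{remark}

We need a maximum principle in which the boundary values are attained only almost everywhere.

\begin{lemma}\label{lem:MP}
Let $h\in C^2(\R^{n+1}_+)$ satisfy $\LL_sh\geq0$, with $h\to0$ as $|x|+y\to\infty$. Assume that $y^{2s}h$ is bounded for $y\leq1$, and that $y^{2s}h(x,y)\to0$ as $y\to0^+$ for a.e.\ $x$. Then $h\leq0$.

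If moreover $\LL_sh>0$ everywhere, then
$$\limsup_{y\to0^+}h(x_0,y)<0\qquad\text{for every $x_0\in\R^n$}.$$
\end{lemma}

\begin{proof}
Let $\tilde h$ be the convolution of $h$, in the variable $x$, with a nonnegative mollifier of compact support. Then $\LL_s\tilde h\geq0$ and $\tilde h\to0$ at infinity. By dominated convergence, $y^{2s}\tilde h\to0$ as $y\to0^+$, locally uniformly in $x$. Hence, for $\e>0$, the function $\tilde h-\e y^{-2s}-\e$ is negative outside a compact subset of $\R^{n+1}_+$. Since $\LL_s(y^{-2s})=0$, it is nonpositive everywhere by the classical maximum principle. Letting $\e\to0^+$ and shrinking the mollifier, we get $h\leq0$.

Assume now that $\LL_sh>0$. Then $h$ has no interior maximum, so $h<0$. Consider
$$\psi(x,y):=1-|x-x_0|^2+\frac{n}{2+2s}\,y^2,\qquad A:=\{\psi>0,\ 0<y<1\}.$$
The set $A$ is bounded and $\LL_s\psi=0$. Choose $\delta>0$ such that $h+\delta\psi\leq0$ on the compact set $\overline A\cap\{y=1\}$. For $\e>0$, the subsolution $h+\delta\psi-\e y^{-2s}$ is then nonpositive on $\partial A\cap\{y>0\}$, and also in $A$ for small $y$. Thus it is nonpositive in $A$. Letting $\e\to0^+$, we find $h(x_0,y)\leq-\delta$ for all $y\in(0,1)$.
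\end{proof}

The model profile is
$$F_s(\lambda):=s\int_\lambda^\infty\frac{dr}{r^{1+s}\,(1+r)^{n/2}}\qquad(\lambda>0).$$
It is a smooth bijection of $(0,\infty)$ onto itself, with $F_s'<0$.

\begin{remark}[Properties of $F_s$]\label{rem:F}
As $\lambda\to\infty$,
\begin{equation}\label{eq:Finfty}
F_s(\lambda)\sim\frac{2s}{n+2s}\,\lambda^{-\frac n2-s}.
\end{equation}
Moreover,
$$0\leq\lambda^{-s}-F_s(\lambda)=s\int_\lambda^\infty\frac{1-(1+r)^{-n/2}}{r^{1+s}}\,dr.$$
As $\lambda\to0^+$, this quantity is $O(|\log\lambda|)$. If $s<1$, an integration by parts shows that it converges to
$$\frac n2\int_0^\infty r^{-s}(1+r)^{-\frac n2-1}\,dr=b_s.$$
For $0<s<t\leq1$, we thus have $F_t(\lambda)^{s/t}=\lambda^{-s}+O(\lambda^{t-s}|\log\lambda|)$ as $\lambda\to0^+$. Therefore
\begin{equation}\label{eq:Fst}
\sup_{\lambda>0}\big|F_s(\lambda)-F_t(\lambda)^{s/t}\big|<\infty,\qquad
\lim_{\lambda\to0^+}\big(F_s(\lambda)-F_t(\lambda)^{s/t}\big)=-b_s.
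\end{equation}
Finally, for every smooth positive function $\lambda$ on $\R^{n+1}_+$, the chain rule gives
\begin{equation}\label{eq:chain}
\LL_s\big(F_s(\lambda)\big)=F_s'(\lambda)\bigg[\Delta\lambda+\frac{1+2s}{y}\,\partial_y\lambda
-\bigg(\frac{n}{2(1+\lambda)}+\frac{1+s}{\lambda}\bigg)|\nabla\lambda|^2\bigg].
\end{equation}
\end{remark}

Given a ball $B$ with center $c$ and radius $R$, let $\lambda_B(x,y)$ be the unique positive solution of
\begin{equation}\label{eq:confocal}
\frac{|x-c|^2}{1+\lambda_B}+\frac{y^2}{\lambda_B}=R^2.
\end{equation}

\begin{lemma}\label{lem:ball}
For every ball $B$ we have $W_s[f_{s,B}]=F_s(\lambda_B)$.
\end{lemma}

\begin{proof}
Write $Y:=(x-c,y)$, and let $\alpha_i:=1+\lambda_B$ for $i\leq n$ and $\alpha_{n+1}:=\lambda_B$. Differentiating~\eqref{eq:confocal}, we obtain
\begin{equation}\label{eq:gradball}
N\,\partial_i\lambda_B=\frac{2Y_i}{\alpha_i},\qquad\text{where }N:=\sum_{j=1}^{n+1}\frac{Y_j^2}{\alpha_j^2}.
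\end{equation}
In particular, $|\nabla\lambda_B|^2=4/N$. We take the divergence in~\eqref{eq:gradball}. The terms $\nabla N\cdot\nabla\lambda_B$ and $-2\sum_iY_i\,\partial_i\lambda_B/\alpha_i^2$ are both equal to $-\frac4N\sum_iY_i^2/\alpha_i^3$, so they cancel, and
$$\Delta\lambda_B=\frac2N\bigg(\frac{n}{1+\lambda_B}+\frac1{\lambda_B}\bigg).$$
Since $\partial_y\lambda_B/y=2/(N\lambda_B)$, the bracket in~\eqref{eq:chain} vanishes. Thus $\LL_s(F_s(\lambda_B))=0$.

By~\eqref{eq:confocal}, $\lambda_B\to\infty$ as $|x|+y\to\infty$, and
$$y^{2s}F_s(\lambda_B)\leq(y^2/\lambda_B)^s\leq R^{2s}.$$
Let $y\to0^+$. If $x\in B$, then $\lambda_B\to0$ and $y^2/\lambda_B\to\phi_B(x)$. If $x\notin\overline B$, then $\lambda_B$ stays away from zero. In both cases $y^{2s}F_s(\lambda_B)\to f_{s,B}(x)$. The claim follows from Lemma~\ref{lem:MP}, applied to $\pm\big(F_s(\lambda_B)-W_s[f_{s,B}]\big)$.
\end{proof}

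\section{The gradient estimate}\label{sec:gradient}

In this section we fix $t\in(0,1]$ and a nonempty bounded open set $\Omega$. Harmonic measures refer to the order $t$. We write $f:=f_{t,\Omega}$, and we define a smooth positive function $\lambda$ on $\R^{n+1}_+$ by
\begin{equation}\label{eq:deflambda}
F_t(\lambda)=W_t[f].
\end{equation}
Since $\partial_yW_t[f]<0$, we have $\partial_y\lambda>0$. Our aim is the following result.

\begin{proposition}\label{prop:gradient}
We have
\begin{equation}\label{eq:gradient}
y\,|\nabla\lambda|^2\leq2\lambda\,\partial_y\lambda\qquad\text{in $\R^{n+1}_+$}.
\end{equation}
If equality holds at some point, then $\Omega$ coincides with a ball up to a null set.
\end{proposition}

\begin{remark}
Inequality~\eqref{eq:gradient} says that $\log(y/\lambda)$ is $1$-Lipschitz for the hyperbolic metric of $\R^{n+1}_+$.
\end{remark}

We shall compare $f$ with the torsion function of a suitable ball. Fix $(x,y)\in\R^{n+1}_+$ and $z\in\R^n$, and set
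$$\ell:=\lambda(x,y),\qquad \xi:=x-z,\qquad m:=\frac n2+t.$$
We also define
$$Q(\zeta):=|\zeta-x|^2+y^2,\qquad Z(\zeta):=\frac{|\zeta-z|^2}{Q(\zeta)}.$$
The function $Z$ is bounded. For $\rho\in(0,1)$, the set $D_\rho:=\{Z<\rho\}$ is a ball containing $z$, and
\begin{equation}\label{eq:pencil}
\phi_{D_\rho}=\frac{Q\,(\rho-Z)}{1-\rho}.
\end{equation}
Indeed, the right-hand side is a quadratic polynomial with leading part $-|\zeta|^2$, and it is positive at $z$. We single out the ball
$$B:=D_{\rho_0},\qquad\text{where }\rho_0:=\frac1{1+\ell}.$$
Its center and radius are given by
$$c=z-\frac\xi\ell,\qquad R^2=\frac{|\xi|^2+y^2}{\ell}+\frac{|\xi|^2}{\ell^2}.$$
Since $x-c=(1+\ell)\,\xi/\ell$, it follows from~\eqref{eq:confocal} and~\eqref{eq:gradball} that
\begin{equation}\label{eq:tangent}
\lambda_B(x,y)=\ell,\qquad\nabla\lambda_B(x,y)=\frac{2\ell\,(\xi,y)}{|\xi|^2+y^2}.
\end{equation}
Let $w:=f-f_{t,B}$. By~\eqref{eq:deflambda} and Lemma~\ref{lem:ball},
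\begin{equation}\label{eq:Ww}
W_t[w]=F_t(\lambda)-F_t(\lambda_B).
\end{equation}
Evaluating this identity at $(x,y)$, we get
\begin{equation}\label{eq:zeromass}
\int_{\R^n}w\,Q^{-m}\,d\zeta=0.
\end{equation}
The key point is that the next moment has a sign.

\begin{lemma}\label{lem:moment}
With the above notation,
\begin{equation}\label{eq:moment}
\int_{\R^n}w\,Z\,Q^{-m}\,d\zeta\geq0.
\end{equation}
If equality holds, then $\Omega\subseteq B$ and $|B\setminus\Omega|=0$.
\end{lemma}

\begin{proof}
For $\rho\in(0,\rho_0)$, we set
$$M(\rho):=\int w\,d\omega_{D_\rho}^z.$$
We first check that $M$ is nondecreasing. Let $\rho<\rho'<\rho_0$. We apply~\eqref{eq:meanvalue} with $D=D_{\rho'}$, both to $\Omega$ and to $B$. For $B$ it is an equality, because $D_{\rho'}\subseteq B$. Subtracting, we find
$$w(\zeta)\leq\int w\,d\omega_{D_{\rho'}}^\zeta\qquad\text{for every $\zeta\in\R^n$}.$$
Integrating against $\omega_{D_\rho}^z$ and using~\eqref{eq:tower}, we obtain $M(\rho)\leq M(\rho')$.

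If $t<1$, let $\beta$ be a random variable in $(0,1)$ with density proportional to $r^{m-1}(1-r)^{-t}$. If $t=1$, let $\beta:=1$. We define a finite signed measure $\nu$ on $[0,\infty)$ by
$$\nu(I):=\int_{\R^n}w(\zeta)\,Q(\zeta)^{-m}\,\mathbb P\big(\beta Z(\zeta)\in I\big)\,d\zeta.$$
It has bounded support and no atom at $0$. By~\eqref{eq:zeromass},
\begin{equation}\label{eq:numoments}
\int d\nu=0,\qquad\int\rho\,d\nu(\rho)=\E[\beta]\int_{\R^n}w\,Z\,Q^{-m}\,d\zeta.
\end{equation}
If $\beta Z(\zeta)\geq\rho_0$, then $\zeta\notin B$, and so $w(\zeta)=f(\zeta)\geq0$. Hence
\begin{equation}\label{eq:nuout}
\nu\geq0\qquad\text{on $[\rho_0,\infty)$}.
\end{equation}
We claim that, for some constant $K>0$ independent of $\rho$,
\begin{equation}\label{eq:nuin}
d\nu(\rho)=K\rho^{\frac n2-1}M(\rho)\,d\rho\qquad\text{on $(0,\rho_0)$}.
\end{equation}
We prove this separately for the nonlocal and the local operator.
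\medskip

\textsc{Case I: $t<1$.} For $\zeta\neq z$, the density of $\beta Z(\zeta)$ at $\rho$ is a constant multiple of
$$\frac{\rho^{m-1}}{(Z-\rho)^t\,Z^{n/2}}\,\mathbf 1_{\{Z>\rho\}}.$$
On the other hand, by~\eqref{eq:riesz}, \eqref{eq:pencil} and the identity $|\zeta-z|^2=ZQ$,
$$d\omega_{D_\rho}^z(\zeta)=a_t\,Q(z)^t\,\frac{\rho^{t}\,Q^{-m}}{(Z-\rho)^t\,Z^{n/2}}\,\mathbf 1_{\{Z>\rho\}}\,d\zeta.$$
Since $m-1-t=\frac n2-1$, the claim follows from Fubini's theorem.
\medskip

\textsc{Case II: $t=1$.} Let $R_\rho$ be the radius of $D_\rho$. By~\eqref{eq:pencil}, on $\partial D_\rho$ we have
$$|\nabla Z|=\frac{2R_\rho(1-\rho)}{Q},\qquad Q=\frac{|\zeta-z|^2}{\rho}.$$
We also have $(1-\rho)\,\phi_{D_\rho}(z)=\rho\,Q(z)$. By the coarea formula and~\eqref{eq:poisson}, the density of $\nu$ at $\rho$ is
\begin{align*}
\int_{\partial D_\rho}\frac{w\,Q^{-\frac n2-1}}{|\nabla Z|}\,d\mathcal H^{n-1}
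&=\frac{\rho^{n/2}}{2R_\rho(1-\rho)}\int_{\partial D_\rho}\frac{w\,d\mathcal H^{n-1}}{|\zeta-z|^n}\\
&=\frac{|\partial B_1|}{2Q(z)}\,\rho^{\frac n2-1}M(\rho).
\end{align*}
This completes the proof of~\eqref{eq:nuin}.
\medskip

By~\eqref{eq:nuout}, \eqref{eq:nuin} and the monotonicity of $M$, there is $\rho_1\in[0,\rho_0]$ such that $\nu\leq0$ on $[0,\rho_1)$ and $\nu\geq0$ on $[\rho_1,\infty)$. Since $\nu$ has zero total mass,
$$\int\rho\,d\nu=\int(\rho-\rho_1)\,d\nu\geq\int_{(\rho_0,\infty)}(\rho-\rho_0)\,d\nu\geq0.$$
In view of~\eqref{eq:numoments}, this is~\eqref{eq:moment}.

If equality holds, then $\nu\big((\rho_0,\infty)\big)=0$. For every $\zeta\notin\overline B$ we have $Z(\zeta)>\rho_0$, hence $\mathbb P(\beta Z(\zeta)>\rho_0)>0$. Therefore $f=0$ a.e.\ outside $\overline B$. As $f>0$ in the open set $\Omega$, this forces $\Omega\subseteq B$, and so $w\leq0$. Then~\eqref{eq:zeromass} gives $f=f_{t,B}$ a.e., whence $|B\setminus\Omega|=0$.
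\end{proof}

It remains to express~\eqref{eq:moment} in terms of the derivatives of $\lambda$.

\begin{proof}[Proof of Proposition~\ref{prop:gradient}]
We keep the above notation and write $W:=W_t[w]$. At the point $(x,y)$,
$$\nabla_xW=2m\,p_t\int_{\R^n}w\,(\zeta-x)\,Q^{-m-1}\,d\zeta,\qquad
\partial_yW=-2m\,p_t\,y\int_{\R^n}w\,Q^{-m-1}\,d\zeta.$$
Since $|\zeta-z|^2=Q+2\xi\cdot(\zeta-x)+|\xi|^2-y^2$, we deduce from~\eqref{eq:zeromass} that
\begin{equation}\label{eq:momentgrad}
m\,p_t\int_{\R^n}w\,Z\,Q^{-m}\,d\zeta=\xi\cdot\nabla_xW+\frac{y^2-|\xi|^2}{2y}\,\partial_yW.
\end{equation}
By~\eqref{eq:tangent} and~\eqref{eq:Ww}, at $(x,y)$ we have $\nabla W=F_t'(\ell)\,(\nabla\lambda-\nabla\lambda_B)$ and
$$\xi\cdot\nabla_x\lambda_B+\frac{y^2-|\xi|^2}{2y}\,\partial_y\lambda_B=\ell.$$
Recalling that $F_t'<0$, we infer from~\eqref{eq:momentgrad} and Lemma~\ref{lem:moment} that
\begin{equation}\label{eq:linear}
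\xi\cdot\nabla_x\lambda+\frac{y^2-|\xi|^2}{2y}\,\partial_y\lambda\leq\lambda\qquad\text{at $(x,y)$}.
\end{equation}
Equality here implies that $\Omega$ is a ball up to a null set.

The point $z$ was arbitrary, hence so is $\xi$. For $\xi:=y\,\nabla_x\lambda/\partial_y\lambda$, the left-hand side of~\eqref{eq:linear} equals $y|\nabla\lambda|^2/(2\,\partial_y\lambda)$. This proves~\eqref{eq:gradient}, together with the statement on equality.
\end{proof}

\section{Comparison between two orders}\label{sec:comparison}

We now fix $0<s<t\leq1$. For a nonempty bounded open set $\Omega$, we let $f$ and $\lambda$ be as in Section~\ref{sec:gradient}, and we set
$$g:=f^{s/t}.$$
The function $g$ is bounded, is smooth in $\Omega$, and vanishes outside $\Omega$. All our results come from the next inequality.

\begin{lemma}\label{lem:transfer}
We have
\begin{equation}\label{eq:transfer}
F_s(\lambda)\leq W_s[g]\qquad\text{in $\R^{n+1}_+$}.
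\end{equation}
If $\Omega$ does not coincide with a ball up to a null set, then
\begin{equation}\label{eq:transferstrict}
\limsup_{y\to0^+}\big(F_s(\lambda)-W_s[g]\big)(x,y)<0\qquad\text{for every $x\in\R^n$}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h:=F_s(\lambda)-W_s[g]$. By~\eqref{eq:deflambda}, the bracket in~\eqref{eq:chain} vanishes for the order $t$. We subtract it from the bracket for the order $s$, and obtain
$$\LL_sh=\LL_s\big(F_s(\lambda)\big)=(t-s)\,|F_s'(\lambda)|\,\bigg(\frac{2\,\partial_y\lambda}{y}-\frac{|\nabla\lambda|^2}{\lambda}\bigg).$$
By Proposition~\ref{prop:gradient}, $\LL_sh\geq0$. The inequality is strict everywhere unless $\Omega$ is a ball up to a null set.

As $|x|+y\to\infty$, we have $W_t[f]\to0$, so $\lambda\to\infty$ and $h\to0$. Moreover, by~\eqref{eq:Fst} and~\eqref{eq:deflambda},
$$y^{2s}h=\big(y^{2t}W_t[f]\big)^{s/t}-y^{2s}W_s[g]+O(y^{2s}),$$
uniformly in $x$. By Remark~\ref{rem:W}-(2), the right-hand side is bounded for $y\leq1$, and it tends a.e.\ to $f^{s/t}-g=0$ as $y\to0^+$. Both claims now follow from Lemma~\ref{lem:MP}.
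\end{proof}

The two ends of the range of $y$ in~\eqref{eq:transfer} carry different information, and we examine them in turn.

\subsection{The limit \texorpdfstring{$y\to0^+$}{y to 0}}

This limit gives the pointwise results.

\begin{proof}[Proof of Theorem~\ref{thm:subsolution}]
Fix $x\in\Omega$ and let $y\to0^+$. By~\eqref{eq:Wlog},
$$F_t(\lambda(x,y))=y^{-2t}f(x)+O(|\log y|).$$
Since $f(x)>0$, it follows that $\lambda(x,y)\to0$ and
$$F_t(\lambda(x,y))^{s/t}=y^{-2s}g(x)+O(y^{2t-2s}|\log y|).$$
Hence, by~\eqref{eq:Fst},
$$F_s(\lambda(x,y))=y^{-2s}g(x)-b_s+o(1).$$
Combining this with~\eqref{eq:Wzero}, applied to $g$, we find
$$\lim_{y\to0^+}\big(F_s(\lambda)-W_s[g]\big)(x,y)=\frac{b_s}{\kappa_s}\big((-\Delta)^sg(x)-\kappa_s\big).$$
The theorem is thus a consequence of~\eqref{eq:transfer} and~\eqref{eq:transferstrict}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Inequality~\eqref{eq:pointwise} reads $f_{t,\Omega}^{s/t}\leq f_{s,\Omega}$, and it is an equality for balls by~\eqref{eq:getoor}.

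Suppose first that $\Omega$ is bounded and smooth. Then $g-f_{s,\Omega}$ is continuous in $\R^n$ and vanishes outside $\Omega$. By Theorem~\ref{thm:subsolution},
$$(-\Delta)^s(g-f_{s,\Omega})\leq0\qquad\text{in $\Omega$}.$$
At a point of positive maximum, the left-hand side would be positive by~\eqref{eq:fraclap}. Therefore $g\leq f_{s,\Omega}$. For a general open set, we exhaust it by smooth bounded open sets and use Remark~\ref{rem:known}-(1).

Finally, let $\Omega$ be any bounded open set, and suppose that equality holds in~\eqref{eq:pointwise} at some $x_0\in\Omega$. Then $x_0$ is a global maximum point of $g-f_{s,\Omega}$. By~\eqref{eq:fraclap},
$$(-\Delta)^sg(x_0)\geq(-\Delta)^sf_{s,\Omega}(x_0)=\kappa_s.$$
By Theorem~\ref{thm:subsolution}, $\Omega$ is a ball up to a null set.
\end{proof}

\subsection{The limit \texorpdfstring{$y\to\infty$}{y to infinity}}

For a nonempty bounded open set $\Omega$ and $\sigma\in(0,1]$, we set
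$$R_\sigma:=\bigg(\frac{\TT_\sigma(\Omega)}{\TT_\sigma(B_1)}\bigg)^{\frac1{n+2\sigma}}.$$
This is the radius of a ball with the same torsional rigidity of order $\sigma$ as $\Omega$. At infinity, Lemma~\ref{lem:transfer} turns into a reverse H\"older inequality.

\begin{lemma}\label{lem:holder}
We have
\begin{equation}\label{eq:holder}
\int_\Omega f_{t,\Omega}^{s/t}\,dx\geq\int_{\R^n}(R_t^2-|x|^2)_+^s\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the ball of radius $R_t$ centered at the origin, so that $f$ and $f_{t,B}$ have the same integral. We evaluate all functions at $(0,y)$ and let $y\to\infty$. By~\eqref{eq:Winfty}, \eqref{eq:deflambda} and Lemma~\ref{lem:ball}, we have $F_t(\lambda)/F_t(\lambda_B)\to1$. Both $\lambda$ and $\lambda_B$ diverge, so~\eqref{eq:Finfty} gives first $\lambda/\lambda_B\to1$, and then $F_s(\lambda)/F_s(\lambda_B)\to1$. Using~\eqref{eq:Winfty} and Lemma~\ref{lem:ball} once more, together with~\eqref{eq:transfer}, we conclude that
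$$\frac{\int_{\R^n}g\,dx}{\int_{\R^n}f_{s,B}\,dx}
=\lim_{y\to\infty}\frac{W_s[g]}{F_s(\lambda_B)}
\geq\lim_{y\to\infty}\frac{F_s(\lambda)}{F_s(\lambda_B)}=1.$$
This is~\eqref{eq:holder}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Equality for balls is clear. By Remark~\ref{rem:known}-(1) and monotone convergence, it suffices to consider a bounded set $\Omega$. Theorem~\ref{thm:pointwise} and Lemma~\ref{lem:holder} give
$$\kappa_s\,\TT_s(\Omega)=\int_\Omega f_{s,\Omega}\,dx\geq\int_\Omega f_{t,\Omega}^{s/t}\,dx\geq\kappa_s\,\TT_s(B_{R_t}).$$
Hence $R_t\leq R_s$, which is the first inequality in~\eqref{eq:rigidity}. By Theorem~\ref{thm:pointwise}, it is strict unless $\Omega$ is a ball up to a null set.

Next, we keep $t\in(0,1]$ fixed and let $s\to0^+$ in~\eqref{eq:holder}. By dominated convergence, $|\Omega|\geq|B_{R_t}|$. Since the order $t$ is arbitrary, we may use this with the order $s/2$, and we obtain
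$$R_s\leq R_{s/2}\leq\big(|\Omega|/|B_1|\big)^{1/n}.$$
By the first part of the proof, $R_s<R_{s/2}$ unless $\Omega$ is a ball up to a null set. This proves the second inequality in~\eqref{eq:rigidity} and its strict form.
\end{proof}

\end{document}
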